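\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\mathrm d}

\title{Existence and Uniqueness of Equilibrium in Search Markets with Recommendation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Yu, and Zhang (2026) study a search market in which a platform's score determines which sellers are inspected. They prove existence for separable scores and monotone hazard rates and give a sufficient condition for uniqueness. We show that existence requires neither separability, nor concavity, nor a monotone hazard. At the same level of generality, equilibrium is unique for every population of sellers if and only if it is unique for populations with three types, or four when total seller mass is fixed. Neither number can be lowered. For smooth separable scores we give an exact test: if it holds, almost every population has one equilibrium, and if it fails, an open set of populations has at least three. With logistic matches, search cost $s$, and no advertising, active-search equilibrium is unique for all qualities and masses exactly when the price weight is zero or at least $\varphi e^{-\varphi^3-s}$, where $\varphi$ is the golden ratio. With advertising, some quality gaps always permit multiplicity.
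\end{abstract}

\medskip
\noindent\textit{Keywords}: consumer search, recommendation, advertising, uniqueness, multiple equilibria.\\
\textit{JEL codes}: C62, D43, D83, L13.

\section{Introduction}

A marketplace typically orders its listings by a score that combines price, quality, and paid promotion. The score is chosen once and then applied to whichever sellers are present. A platform or regulator that wants to predict its effect needs the market to have an equilibrium, and preferably only one, whatever the mix of sellers turns out to be. Which scores guarantee this? Can a small reward for low prices, or a small role for advertising, leave the outcome undetermined?

\citet{LYZ2026}, henceforth LYZ, provide a model in which to ask these questions. Heterogeneous sellers advertise and set prices, scores allocate inspections, and consumers search sequentially. Their Theorem~1 establishes existence when the score is a decreasing log-concave function of price times a concave function of advertising, and matches have full support and a nondecreasing hazard. Their Proposition~1 gives uniqueness when every type supports search on its own and sellers are not too different. They do not determine whether uniqueness can fail.

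The difficulty is that consumers' selectivity can justify itself. When consumers demand more, poor sellers may cut their advertising, and good sellers may earn visits by cutting their prices. Both responses improve the next inspection. Their strength depends on the masses of all types, and with advertising this dependence is nonlinear.

We obtain three general results. First, an equilibrium exists for continuous match distributions and continuous scores that grow sublinearly in advertising. Price and advertising may interact in any way. Second, under the same assumptions, multiplicity in any market can be reproduced with three of its seller types, or four if the total mass of sellers must stay equal to one. These numbers are optimal. Third, for smooth separable scores, we replace the sufficient condition of LYZ by explicit inequalities that are necessary and sufficient for uniqueness in almost every population. The inequalities also cover markets in which consumers may stop searching.

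The applications use the benchmark of LYZ, with exponential scores and a power advertising technology. We find the exact range of qualities up to which uniqueness is guaranteed. Without advertising, this range is unlimited precisely when an inequality for a single seller holds. For logistic matches that inequality fails only when the price reward is positive and weak. With advertising, the range is always finite.

The model descends from \citet{Wolinsky1986} and \citet{AndersonRenault1999}, and advertising for attention from \citet{HaanMoraga2011}. \citet{Li2026} studies existence in oligopoly search models, including the last of these. \citet{AndersonDePalma2013} obtain multiple equilibria when advertisers compete for limited attention. Here sellers are negligible, and multiplicity works through the composition of the products that consumers inspect. We take the conditional pricing problem, the demand scale, and the decomposition of the search response from LYZ.

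Our existence argument adapts the standard method for nonatomic games \citep{Schmeidler1973,Rath1992}. Deciding uniqueness from the slope at equilibria is the idea behind index theory \citep{Dierker1972,KolstadMathiesen1987}. \citet{QuahStrulovici2012} show that a pairwise condition determines when all weighted sums of given functions cross zero once. Our test has this pairwise form when advertising responses are equal, but Proposition~\ref{prop:sharp} shows that pairs do not suffice in general. The step that saves one type in Theorem~\ref{thm:three} is in the spirit of Fenchel's refinement of Carath\'eodory's theorem for connected sets \citep[see][]{HannerRadstrom1951}.

Section~\ref{sec:model} describes the market. Section~\ref{sec:core} gives the general results and Section~\ref{sec:app} the applications. Section~\ref{sec:disc} discusses their scope. Proofs are in the appendices.

\section{Sellers, Scores, and Search}\label{sec:model}

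\subsection{Types and populations}

Consumers have mass one. A seller of type $i$ has quality $v_i$, marginal cost $c_i\ge0$, match distribution $F_i$, and score function $w_i$. It chooses advertising $z\ge0$ and a price $p\in[c_i,\bar p_i]$. Its product gives utility $v_i-p+\varepsilon$, where $\varepsilon\sim F_i$ is drawn independently and observed on inspection. Write
\[
 S_i(x)=1-F_i(x),\qquad G_i(x)=\int_x^\infty S_i(x')\,\dd x'.
\]
Each inspection selects a seller with probability proportional to $w_i(p,z)$. The first is free and later ones cost $s>0$. Consumers have recall and an outside option of zero.

A \emph{catalog} is a set of types together with a search cost. A \emph{population} is a nonzero vector $\alpha\ge0$ of masses, with finitely many positive entries. Each type present is an atomless continuum. LYZ consider \emph{unit-mass} populations, for which $\sum_i\alpha_i=1$. Allowing total mass $A$ amounts to changing the unit of advertising: the market is equivalent to a unit-mass market with scores $w_i(p,z/A)$.

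\begin{assumption}[Continuity]\label{ass:cont}
Each $F_i$ is continuous and $G_i(0)<\infty$. Each $w_i$ is continuous on $[c_i,\bar p_i]\times[0,\infty)$, is bounded below by a positive constant, and satisfies $\max_pw_i(p,z)/z\to0$ as $z\to\infty$.
\end{assumption}

This includes the markets of LYZ, whose price ceilings do not bind. It also includes any positive continuous score on a bounded advertising interval, extended to be constant in $z$ beyond that interval. A score independent of $z$ describes a market without advertising.

\subsection{Search, demand, and equilibrium}

A consumer buys the first product whose utility reaches a reservation level $u\ge0$. After a rejection she continues with probability $q$. Unless an argument is shown, $S_i$ and $G_i$ are evaluated at the cutoff $u+p-v_i$. Let $M$ be the score-weighted average of $G_i$. The usual stopping argument (LYZ, Appendix~A) shows that search is optimal in three cases: $u>0$, $q=1$, and $M=s$; or $u=0$ and $M=s$, with any $q$; or $u=q=0$ and $M<s$. We index all three by one real number $\xi$:
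\[
 u=\max\{\xi,0\},\qquad q=\min\{1,\max\{\xi+1,0\}\},\qquad s_\xi=s+\min\{\xi+1,0\}.
\]
Optimal search is then the single equation $M=s_\xi$. Search is \emph{active} when $\xi>0$.

A seller with score $w$ receives $e^yw$ inspections, where $e^{-y}$ is the demand scale of LYZ. Each inspection ends the search with probability $d_i=1-q+qS_i$. Call $\theta=(\xi,y)\in\R^2$ the \emph{state}. At a given state, a seller's profit and its \emph{contribution} to the aggregates are
\begin{equation}\label{eq:profit}
 e^y(p-c_i)w_i(p,z)S_i-z
 \qquad\text{and}\qquad
 e^yw_i(p,z)\bigl(d_i,\ G_i-s_\xi\bigr)\in\R^2.
\end{equation}
An \emph{equilibrium} is a state and a measurable assignment of profit-maximizing actions whose contributions integrate to $(1,0)$. The first coordinate says that every search ends exactly once. The second says that $M=s_\xi$. The state determines consumer behavior, consumer surplus, and every seller's profit.

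In the underlying game, sellers advertise, then set prices, and then consumers search. We consider advertising histories with finite total expenditure. As in LYZ, continuations are \emph{aggregate-invariant}: the state that follows a history depends only on the distribution of expenditure within each type.

\section{Equilibrium and the Sources of Multiplicity}\label{sec:core}

\subsection{Existence}

When the score is not separable, price cannot be determined before advertising, and best replies need not be unique (see LYZ, Section~5.2). We therefore solve for the two components of the state together.

\begin{theorem}[Existence]\label{thm:exist}
Maintain Assumption~\ref{ass:cont} and fix a population.
\begin{enumerate}
\item An equilibrium exists. Every equilibrium state can be supported with all but at most two types taking a single action.
\item Every advertising history has a price and search continuation. The equilibria are exactly the outcomes of the subgame-perfect equilibria with pure seller strategies and aggregate-invariant continuations.
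\end{enumerate}
\end{theorem}

Sellers of one type can divide themselves among several best replies, which takes the place of concavity. Optimal search supplies the bound that the fixed-point argument needs. Consumers who find another inspection worthwhile must accept a product with probability bounded away from zero, so the number of inspections cannot become arbitrarily large.

\subsection{How many types multiplicity requires}

We next ask when a catalog has a unique equilibrium state for every population. The question reduces to small markets.

\begin{theorem}[Reduction to three types]\label{thm:three}
Maintain Assumption~\ref{ass:cont}.
\begin{enumerate}
\item If a population has more than one equilibrium state, then so does a population composed of at most three of its types.
\item If a unit-mass population has more than one equilibrium state, then so does a unit-mass population composed of at most four of its types.
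\end{enumerate}
\end{theorem}

Requiring two given states to be equilibria imposes four linear equations on the masses, so four types can satisfy them. We then move the two states until one of the four masses vanishes. Fixing total mass adds one equation and one type. The argument uses no derivatives and allows best replies to jump.

\subsection{An exact test for separable scores}

For explicit conditions we return to the class studied by LYZ, with the smoothness that their uniqueness result uses.

\begin{assumption}[Smooth separable markets]\label{ass:sep}
Each $F_i$ has full support, a positive density $f_i$, and a nondecreasing $C^1$ hazard $h_i=f_i/S_i$. Scores are $w_i(p,z)=w_i^0(p)g_i(z)$, where $w_i^0$ is positive, $C^2$, nonincreasing, and log-concave. Either $g_i\equiv1$, or $g_i$ is continuous with $g_i(0)=1$, is $C^2$ on $(0,\infty)$ with $g_i'>0>g_i''$ and $g_i'(\infty)=0$, and has $-g_i'^2/(g_ig_i'')$ bounded near zero. The price ceiling exceeds $c_i+1/h_i(c_i-v_i)$.
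\end{assumption}

This implies Assumption~\ref{ass:cont}. Let $b_i=-(\log w_i^0)'$. As in LYZ (Lemma~1), the optimal price depends only on $u$ and is the unique solution of $1/(p_i-c_i)=h_i+b_i$. It falls with $u$ at the rate
\[
 t_i=\frac{h_i'}{(h_i+b_i)^2+b_i'+h_i'}\in[0,1).
\]
Advertising maximizes $r_ig_i(z)-z$, where $r_i=e^y(p_i-c_i)w_i^0S_i$. The elasticity of the chosen multiplier with respect to $r_i$ is $\chi_i=-g_i'^2/(g_ig_i'')$ when $z_i>0$. Set $\chi_i=0$ when $z_i=0$. The state thus determines every action. Define
\begin{equation}\label{eq:objects}
 Q_i=\frac{G_i-s}{S_i},\quad
 \delta_i=(1-t_i)(1-h_iQ_i),\quad
 \sigma_i=1+\chi_i,\quad
 \ell_i=h_i-\frac{t_i(h_i+b_i)}{\sigma_i}.
\end{equation}
Here $Q_i$ is the net gain from inspecting type $i$, per sale. A nondecreasing hazard gives $h_iG_i\le S_i$, so $\dd Q_i/\dd u=-\delta_i<0$. Call a type \emph{good}, \emph{neutral}, or \emph{bad} at $u$ according as $Q_i$ is positive, zero, or negative. A type \emph{supports search} if it is good at $u=0$. The quantity $\ell_i$ is the increase in $y$ that keeps its sales constant as $u$ rises. Introduce the symmetric bilinear form
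\begin{equation}\label{eq:K}
 K(\mu,\mu')=\frac12\sum_{i,j}\mu_i\mu_j'
 \bigl[\sigma_i\delta_j+\sigma_j\delta_i+\sigma_i\sigma_j(\ell_i-\ell_j)(Q_i-Q_j)\bigr].
\end{equation}
It depends on $(u,y)$ but not on the population.

\begin{lemma}[The conditional market]\label{lem:cond}
Maintain Assumption~\ref{ass:sep} and fix a population. For every $\xi$ there is a unique $y(\xi)$ at which the first aggregate contribution equals one. Let $\Phi(\xi)$ be the second aggregate contribution at that state. Then $y$ and $\Phi$ are locally Lipschitz, $\Phi$ is positive for all low $\xi$ and negative for all high $\xi$, and the equilibria correspond to its zeros. For almost every $u>0$,
\begin{equation}\label{eq:slope}
 \Phi(u)=\sum_i\omega_iQ_i,\qquad
 \Phi'(u)=-\frac{K(\omega,\omega)}{\sum_i\omega_i\sigma_i},
\end{equation}
where $\omega_i=\alpha_ie^yw_iS_i$ is the transaction share of type $i$.
\end{lemma}

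The lemma restates the construction of LYZ in transaction shares. Say that $\omega\ge0$ is \emph{balanced} if $\sum_i\omega_iQ_i=0$. The simplest balanced vectors are the \emph{elementary mixtures}: the unit vector $e_i$ of a neutral type, and $e_H/Q_H+e_L/|Q_L|$ for a good type $H$ and a bad type $L$.

The \emph{search test} holds at $(u,y)$ if, for all elementary mixtures $\mu,\mu'$ that together involve at most three types,
\begin{equation}\label{eq:test}
 K(\mu,\mu)\ge0
 \qquad\text{and}\qquad
 K(\mu,\mu')\ge-\sqrt{K(\mu,\mu)K(\mu',\mu')}.
\end{equation}
It holds \emph{strictly} if all these inequalities are strict. The \emph{boundary test} holds at $y$ if, at $u=0$,
\begin{equation}\label{eq:boundary}
 \chi_H\le\chi_L\qquad\text{for every good type $H$ and bad type $L$.}
\end{equation}
Both tests are finite lists of inequalities in individual best replies.

\begin{theorem}[A necessary and sufficient condition]\label{thm:test}
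Consider a finite catalog satisfying Assumption~\ref{ass:sep}.
\begin{enumerate}
\item Suppose the search test holds at all $u>0$ and $y$, and the boundary test at all $y$. Then for every population the equilibrium values of $\xi$ form an interval. Unless all types are neutral at $u=0$, the equilibrium is unique for Lebesgue-almost every population.
\item Suppose either test fails somewhere. Then there is a population with at most three types such that it, and every nearby population, has at least three equilibria.
\item Fix a population. Suppose its types pass the search test strictly at $(u,y(u))$ for all $u>0$, and pass the boundary test at $y(\xi)$ for all $\xi\in(-1,0)$. Then the reservation utility and prices are unique. If that reservation utility is positive, the equilibrium is unique.
\end{enumerate}
\end{theorem}

The search test asks whether greater selectivity can shift sales toward good types fast enough to offset the fall in each $Q_i$. The boundary test concerns consumers who are indifferent about continuing. More frequent continuation raises every seller's return to advertising. If good types respond more strongly, continuing becomes more attractive.

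LYZ assume that all types support search. They require, for every $u$ between the smallest and largest zeros of the $Q_i$, that
\begin{equation}\label{eq:LYZ}
 \operatorname{range}_i(G_i)\Bigl\{\operatorname{range}_i(b_it_i)
 +\bar\chi\bigl[\max_ih_i-\min_i\{h_i-t_i(h_i+b_i)\}\bigr]\Bigr\}
 <4\min_iS_i(1-t_i),
\end{equation}
where range means maximum minus minimum and $\bar\chi$ bounds the $\chi_i$ at the states $(u,y(u))$.

\begin{corollary}\label{cor:LYZ}
Under Assumption~\ref{ass:sep}, these conditions imply those of Theorem~\ref{thm:test}, part 3.
\end{corollary}

The third type in~\eqref{eq:test} has an economic role. A seller whose sales are very sensitive to selectivity releases customers as $u$ rises. This raises the return to advertising elsewhere and can favor a good advertiser over a bad nonadvertiser. The effect cannot be detected in any two-type market.

\begin{proposition}[Three and four are optimal]\label{prop:sharp}
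Neither number in Theorem~\ref{thm:three} can be lowered. This remains true under Assumption~\ref{ass:sep} with price-independent scores, a common advertising technology, and types that all support search.
\end{proposition}

\section{Quality Gaps, Price Rewards, and Advertising}\label{sec:app}

\subsection{The benchmark market}

Following LYZ, let types differ only in quality. They share a cost $c$ and a match distribution $F$ satisfying Assumption~\ref{ass:sep}, and scores are
\[
 w_i(p,z)=e^{kv_i-\beta p}(1+z/\kappa)^\gamma,\qquad k,\beta\ge0,\quad \kappa>0,\quad 0\le\gamma<1.
\]
The case $\gamma=0$ has no advertising. Every advertiser has elasticity $\chi=\gamma/(1-\gamma)$. Changing total seller mass is equivalent to changing $\kappa$.

Regard $h$, $t$, and $Q$ as functions of the cutoff $x$, and let $x_s$ solve $G(x_s)=s$. Type $i$'s cutoff solves $T(x_i)=u+c-v_i$, where $T(x)=x-1/[\beta+h(x)]$ is strictly increasing. For $x\ne x_s$, define
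\[
 \Lambda(x)=\beta t(x)-\chi h(x)-\frac{1-t(x)}{Q(x)}.
\]
The \emph{critical quality gap} is
\begin{equation}\label{eq:gap}
 \Delta^*=\inf\bigl\{T(x_L)-T(x_H):\ x_H<x_s<x_L,\ \Lambda(x_H)>\Lambda(x_L)\bigr\},
\end{equation}
with $\inf\emptyset=\infty$. It depends only on $F$, $s$, $\beta$, and $\gamma$.

\begin{proposition}[The critical gap]\label{prop:gap}
In the benchmark, $\Delta^*>0$. Consider finitely many qualities that all support search.
\begin{enumerate}
\item If they span at most $\Delta^*$, the equilibrium is unique for almost every population, for all $k$ and $\kappa$. If $h$ is real analytic, as for logistic and normal matches, it is unique for every population.
\item For every $\Delta>\Delta^*$ and every $k$, some two-type unit-mass market, with a quality gap below $\Delta$ and a suitable $\kappa$, has at least three equilibria.
\end{enumerate}
\end{proposition}

Pairs suffice here because the sellers who advertise are always those of highest quality. Their abstaining rivals have both lower gains and higher hazards. The feedback is then strongest when every seller advertises.

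\subsection{Price rewards}

Without advertising, uniqueness follows from a condition on each seller separately. Differences among sellers need not be restricted at all.

\begin{proposition}[Markets without advertising]\label{prop:noad}
Maintain Assumption~\ref{ass:sep} with $g_i\equiv1$.
\begin{enumerate}
\item If $b_ih_i'Q_i\le(h_i+b_i)^2+b_i'$ for every type and every $u>0$, then the reservation utility and prices are unique for every population. The inequality holds for all qualities, costs, and scores if $h_i'(G_i-s)\le4f_i$ on $\R$.
\item In the benchmark, $\Delta^*=\infty$ if and only if $\beta h'Q\le(\beta+h)^2$ on $\R$. Hence $\Delta^*=\infty$ for all $\beta$ if and only if $h'(G-s)\le4f$ on $\R$.
\end{enumerate}
\end{proposition}

When the inequality fails, a good seller meets greater selectivity with a price cut that earns it so many visits that its total net contribution to search rises. A suitable mass of very poor sellers then makes consumers indifferent at that point.

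\begin{corollary}[Logistic matches]\label{cor:logit}
In the benchmark with standard logistic matches and no advertising, let $\varphi=(1+\sqrt5)/2$. Among markets whose types support search, the equilibrium is unique for all qualities and all populations if and only if
\[
 \beta=0\qquad\text{or}\qquad \beta\ge\varphi\,e^{-\varphi^3-s}\approx0.0234\,e^{-s}.
\]
\end{corollary}

A strong price reward compresses markups and leaves little room for further cuts, so only weak rewards are problematic. Condition~\eqref{eq:LYZ} cannot detect this. For every $\beta>0$ it fails at large quality gaps: where the better of two types is neutral, its left side tends to $s\beta t(x_s)>0$ and its right side to zero.

\subsection{Advertising}

No comparable guarantee survives the introduction of advertising.

\begin{proposition}[Advertising permits multiplicity]\label{prop:ads}
In the benchmark, let $\gamma>0$.
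\begin{enumerate}
\item For every $F$, $s$, and $\beta$, the critical gap is finite.
\item If one type is good and another is bad at $u=0$, then some unit-mass population of these two types has at least three equilibria for a suitable $\kappa$, however small their quality gap.
\end{enumerate}
\end{proposition}

Poor sellers have high hazards, so their return to advertising falls fastest as consumers become selective. Their withdrawal improves the pool. Part 1 shows that a restriction on heterogeneity, such as the one LYZ impose, cannot be dispensed with. Part 2 shows the same for their restriction on participation.

\section{Discussion}\label{sec:disc}

The results characterize uniqueness across populations. A particular population can have a unique equilibrium even though its catalog fails the test. Theorems~\ref{thm:exist} and~\ref{thm:three} cover joint scores, but the explicit inequalities require separability. Their necessity also lets total seller mass, or equivalently the unit of advertising, vary. When both are fixed, the inequalities remain sufficient and the exact reduction is Theorem~\ref{thm:three}, part 2.

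The test also applies off the equilibrium path. Under Assumption~\ref{ass:sep}, the subgame after an advertising history is a market without advertising in which each mass $\alpha_i$ is multiplied by the type's average multiplier. Theorem~\ref{thm:test} with $\chi_i=0$, and Proposition~\ref{prop:noad}, therefore govern the uniqueness of continuations.

\section{Conclusion}

A recommendation rule needs little more than continuity to produce an equilibrium. Whether it produces only one for every mix of sellers can be decided from markets with three types, and for separable scores from explicit inequalities. In the benchmark, weak price rewards and advertising both allow several outcomes when qualities are dispersed. Comparisons of rules in such markets need an account of which equilibrium is selected.

\appendix
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
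\renewcommand{\thelemma}{A.\arabic{lemma}}
\def\theHequation{app.\arabic{equation}}
\def\theHlemma{app.\arabic{lemma}}

\section*{Appendices}
Appendices~\ref{app:exist} and~\ref{app:three} use only Assumption~\ref{ass:cont}. Appendices~\ref{app:test} and~\ref{app:sharp} treat separable scores, and Appendix~\ref{app:apps} the applications.

\section{Proof of Theorem~\ref{thm:exist}}\label{app:exist}

\paragraph{Aggregate contributions.}
A seller earns at least zero by not advertising. Every best reply therefore satisfies $z\le e^y(\bar p_i-c_i)\max_pw_i(p,z)$. Sublinearity bounds best replies uniformly in $\xi$ and over any set of $y$ that is bounded above. Profit and contributions are continuous in the action and the state. By the maximum theorem, the set of contributions of type $i$'s best replies is nonempty and compact, is locally bounded in $\theta$, and has a closed graph. Its convex hull $\Gamma_i(\theta)$ inherits these properties. Because each type is atomless, any point of $\Gamma_i(\theta)$ is attained by dividing the type among finitely many best replies. Hence
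\begin{equation}\label{eq:incl}
 \theta\text{ is an equilibrium state}\iff(1,0)\in\Gamma(\theta):=\sum_i\alpha_i\Gamma_i(\theta).
\end{equation}
The Shapley--Folkman lemma \citep{Starr1969} states that a point in a sum of convex hulls of subsets of $\R^2$ has a representation in which all but at most two summands belong to the original sets. This gives the second claim in part 1.

Now fix an advertising history $z(j)$, where $j$ indexes sellers. Let $\Gamma^z(\theta)$ be the set of integrals of measurable selections of contributions at optimal prices, given $z(j)$. Each seller's set of such contributions is nonempty, compact, measurable in $j$, and has a closed graph in $\theta$. Locally in $\theta$ it is bounded by a constant times the integrable function $1+z(j)$. On an atomless space, the integral of such a correspondence is nonempty, compact, and convex, and has a closed graph in $\theta$ \citep{Aumann1965,Aumann1976}. By measurable selection, each point of $\Gamma^z(\theta)$ comes from a measurable assignment of optimal prices. Thus $\theta$ is a continuation state exactly when $(1,0)\in\Gamma^z(\theta)$. The support function of $\Gamma^z(\theta)$ is the integral of the individual support functions. The set therefore depends on the history only through the distributions of expenditure within types.

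\paragraph{The fixed point.}
The following argument applies to both $\Gamma$ and $\Gamma^z$. Write their elements as $(N,\Psi)$. Choose $\bar u>0$ with $G_i(\bar u+c_i-v_i)\le s/2$ for every type present. Then $\Psi<0$ at $\xi=\bar u$. At $\xi=-2-s$ we have $s_\xi<0$, so $\Psi>0$.

Suppose $\xi\le\bar u$ and $\Psi=0$. If $\xi\le-1$, every $d_i$ equals one. Otherwise the score-weighted average of $G_i$ is $s$, and
\[
 G_i(u+p-v_i)\le\bar u\,S_i(u+p-v_i)+G_i(\bar u+c_i-v_i)\le\bar u\,d_i+s/2.
\]
In both cases the score-weighted average of $d_i$ is at least $\min\{1,s/(2\bar u)\}$. Scores are bounded below, so there is $\bar y>0$ such that $\Psi=0$ implies $N>1$ at $y=\bar y$. For $y\le0$ the aggregate score is bounded above, so there is $\underline y<0$ at which $N<1$ for all $\xi$.

Let $P$ be the projection onto the rectangle $[-2-s,\bar u]\times[\underline y,\bar y]$. Take a closed ball containing all values of the correspondence on this rectangle. On the product of the rectangle and the ball, Kakutani's theorem applies to
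\[
 (\theta,(N,\Psi))\longmapsto\bigl\{P\bigl(\theta+(\Psi,1-N)\bigr)\bigr\}\times\Gamma(\theta),
\]
and likewise with $\Gamma^z$. At a fixed point, the signs of $\Psi$ exclude both endpoints for $\xi$, so $\Psi=0$. The signs of $1-N$ then exclude both endpoints for $y$, so $N=1$. Equilibria and continuations therefore exist.

\paragraph{Sequential implementation.}
Take an equilibrium. Its prices are optimal given its advertising, so its state is a continuation state of its own history. Select that state at all histories with the same distributions, and select any continuation state for each other collection of distributions. Let consumers search optimally at every price profile, using the selected rule at the selected profiles. A deviation by one seller changes no distribution and hence no state. With any subsequent price it earns at most the maximum of the profit in~\eqref{eq:profit}, which the seller already obtains. The profile is subgame perfect.

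Conversely, under aggregate invariance a seller can choose any pair $(p,z)$ without affecting the state. Its action in a subgame-perfect equilibrium must therefore maximize the profit in~\eqref{eq:profit}. Optimal search and the accounting of visits give aggregate contribution $(1,0)$.\qed

\section{Proof of Theorem~\ref{thm:three}}\label{app:three}

Suppose a population has two equilibrium states, but no population of at most three of its types does. Put $e=(1,0,1,0)^\top$. By~\eqref{eq:incl}, distinct states $\theta,\theta'$ are both equilibria for $\alpha$ exactly when
\[
 e=\sum_i\alpha_ia_i\quad\text{for some }a_i\in\Gamma_i(\theta)\times\Gamma_i(\theta')\subset\R^4.
\]
Carath\'eodory's theorem for cones gives such a representation with at most four types, and hence with exactly four. Fix those four types. Let $X$ consist of all triples $(\theta,\theta',B)$ such that $\theta\ne\theta'$ and $B$ is a $4\times4$ matrix whose $i$th column lies in $\Gamma_i(\theta)\times\Gamma_i(\theta')$. Let $Y\subset X$ consist of the triples for which $B\alpha=e$ has a solution $\alpha\ge0$. We have shown that $Y$ is nonempty.

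\paragraph{The set $X$ is connected.}
The pairs $\theta\ne\theta'$ form a space homeomorphic to $\R^2\times(\R^2\setminus\{0\})$, which is connected. The projection of $X$ onto it is surjective and has convex fibers. It is a closed map because the $\Gamma_i$ are locally bounded with closed graphs. In a partition of $X$ into two closed sets, each fiber would lie in one part. The projections would then partition the base into two closed sets, so one part is empty.

\paragraph{The set $Y$ is open in $X$.}
At a point of $Y$, every nonnegative solution is strictly positive, since otherwise three types would support two states. The matrix $B$ is therefore invertible. If it were not, moving a solution along a kernel vector or its negative would bring some coordinate to zero. The inequality $B^{-1}e>0$ persists for nearby matrices.

\paragraph{The set $Y$ is closed in $X$.}
Let points of $Y$ converge in $X$, with matrices $B_n\to B$ and solutions $\alpha_n\ge0$. It suffices to show that $(\alpha_n)$ is bounded. If it is not, a subsequence of $\alpha_n/\|\alpha_n\|$ converges to some nonzero $\bar\alpha\ge0$ with $B\bar\alpha=0$. The first row of $B$ is nonnegative, so every column with $\bar\alpha_i>0$ has first entry zero. The first two entries of that column average contributions with $d_i=0$. For these, $q=1$ and $S_i=0$, so $G_i=0$ and $s_\xi=s$. The column's second entry is therefore negative. This contradicts $B\bar\alpha=0$.

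\paragraph{Completion of the proof.}
It follows that $Y=X$. But when $\xi$ is large, every entry in the second row of $B$ is negative, and $B\alpha=e$ has no nonnegative solution. This contradiction proves part 1.

For part 2, append a fifth coordinate equal to one to $e$ and to every $a_i$. It imposes unit mass. The same argument applies to five types and $5\times5$ matrices, and boundedness of the solutions is now immediate.\qed

\section{Proofs for separable scores}\label{app:test}

\subsection{Proof of Lemma~\ref{lem:cond}}

The log of the optimal multiplier is a continuous function of $\log r_i$. It is zero up to the advertising threshold $r_ig_i'(0)=1$, if there is one. Above the threshold it is $C^1$ with derivative $\chi_i$. It is thus nondecreasing and locally Lipschitz. Moreover, $\chi_i$ is locally bounded and is left-continuous in $y$.

The function $\log\sum_i\alpha_ie^yw_id_i$ is locally Lipschitz in $(\xi,y)$ and increases in $y$ at rate at least one. It has a unique zero $y(\xi)$, which is locally Lipschitz in $\xi$ and continuous in $\alpha$. The same regularity holds for $\Phi$. Its signs at low and high $\xi$ follow as in Appendix~\ref{app:exist}.

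Along this path the differential of $\log g_i$ equals $\chi_i\,\dd\log r_i$ almost everywhere. This includes the set on which $r_i$ is at its threshold, because both functions are constant there and so have zero derivative almost everywhere on it. At any $\xi\notin\{-1,0\}$ where no type is at its threshold, the implicit-function theorem makes $y$ and $\Phi$ continuously differentiable, and the formulas below hold pointwise.

\paragraph{Active search.}
Sales per seller are $D_i=e^yw_iS_i=r_ig_i/(p_i-c_i)$. The envelope theorem gives $\dd\log r_i=\dd y-h_i\,\dd u$. The pricing equation then gives
\[
 \dd\log D_i=\sigma_i(\dd y-h_i\,\dd u)+t_i(h_i+b_i)\,\dd u=\sigma_i(\dd y-\ell_i\,\dd u).
\]
The shares $\omega_i=\alpha_iD_i$ sum to one, so $y'$ equals
\[
 \lambda(\omega)=\frac{\sum_i\omega_i\sigma_i\ell_i}{\sum_i\omega_i\sigma_i}.
\]
Differentiating $\Phi=\sum_i\omega_iQ_i$ yields
\begin{equation}\label{eq:slope2}
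 \Phi'=\sum_i\omega_i\bigl[\sigma_i(\lambda-\ell_i)Q_i-\delta_i\bigr].
\end{equation}
Expanding~\eqref{eq:K} gives, for every $\omega$,
\begin{equation}\label{eq:Kexp}
 K(\omega,\omega)=\Bigl(\sum_i\omega_i\sigma_i\Bigr)\sum_i\omega_i(\delta_i+\sigma_i\ell_iQ_i)
 -\Bigl(\sum_i\omega_i\sigma_i\ell_i\Bigr)\sum_i\omega_i\sigma_iQ_i,
\end{equation}
which proves~\eqref{eq:slope}. By~\eqref{eq:objects}, the bracket in~\eqref{eq:slope2} equals $\lambda Q_i-(1-t_i)+Q_iJ_i$, where $J_i=b_it_i+\chi_i(\lambda-h_i)$. For every nonzero balanced $\omega$ we therefore have
\begin{equation}\label{eq:bal}
 -\frac{K(\omega,\omega)}{\sum_i\omega_i\sigma_i}
 =\Sigma(\omega):=\sum_i\omega_i\bigl[-(1-t_i)+Q_iJ_i\bigr].
\end{equation}

\paragraph{The other branches.}
Let $\nu_i=\alpha_ie^yw_i$ be the visits to type $i$. On $(-1,0)$ prices are constant and $q=\xi+1$, so
\begin{equation}\label{eq:bslope}
 y'=\frac{\sum_i\nu_i(1-S_i)}{\sum_i\nu_i\sigma_id_i}>0,\qquad
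 \Phi'=y'\sum_i\nu_i\sigma_i(G_i-s).
\end{equation}
On $(-\infty,-1)$ the function $y$ is constant and $\Phi'=-1$.\qed

\subsection{Proof of Theorem~\ref{thm:test}}

\begin{lemma}\label{lem:cone}
The search test holds at a state if and only if $K(\omega,\omega)\ge0$ for every balanced $\omega$. It holds strictly if and only if $K(\omega,\omega)>0$ for every nonzero balanced $\omega$. If it fails, some balanced $\omega$ with at most three positive entries has $K(\omega,\omega)<0$.
\end{lemma}

\begin{proof}
A quadratic form in two variables is nonnegative on the positive quadrant exactly when its diagonal coefficients are nonnegative and its off-diagonal coefficient is at least minus their geometric mean. The same holds with strict inequalities. Thus~\eqref{eq:test} says that $K$ is nonnegative on the cone spanned by $\mu$ and $\mu'$. This proves the ``if'' statements and the last claim.

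Conversely, take a nonzero balanced $\omega$. Consider the nonnegative vectors with the same values of $\sum_i\omega_iQ_i$, $\sum_i\omega_i\sigma_i$, and $\sum_i\omega_i\sigma_i\ell_i$. They form a compact polytope that excludes zero. By~\eqref{eq:Kexp} the quadratic form is linear on it. Its minimum is attained at a vertex, which has at most three positive entries.

If these types are all neutral, \eqref{eq:K} is positive at the vertex. Otherwise they include a good and a bad type, and the vertex is a nonnegative combination of at most two elementary mixtures. Indeed, a neutral third type supplies its own unit vector, and two types of one sign are each paired with the type of the opposite sign. The test then gives the required inequality.
\end{proof}

\paragraph{The equilibria form an interval.}
Fix a population, discard absent types, and assume both tests along its path $y(\xi)$. We claim that every zero $\xi_0$ of $\Phi$ has a neighborhood on which, for some constant $C$,
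\begin{equation}\label{eq:gron}
 \Phi'\le C|\Phi|\quad\text{almost everywhere.}
\end{equation}
On $(-\infty,-1)$ this is immediate. On $(-1,0)$, let $\sigma_*$ be the largest $\sigma_i$ among good types, or one if there are none. The boundary test gives $(\sigma_i-\sigma_*)(G_i-s)\le0$ for all $i$. By~\eqref{eq:bslope}, $\Phi'\le y'\sigma_*\Phi$, and $y'\sigma_*$ is bounded.

It remains to consider $u>0$ near a zero $\xi_0\ge0$. If all types are neutral at $\xi_0$, then~\eqref{eq:slope2} is negative nearby. Otherwise there are types $H$ and $L$ and a constant $\epsilon>0$ with $Q_H\ge\epsilon$ and $Q_L\le-\epsilon$ nearby. Adding at most $|\Phi|/\epsilon$ to $\omega_H$ or to $\omega_L$ produces a balanced vector $\tilde\omega$. Lemma~\ref{lem:cone} gives $K(\tilde\omega,\tilde\omega)\ge0$. The coefficients of $K$ are locally bounded, so $K(\omega,\omega)\ge-C|\Phi|$. Since $\sum_i\omega_i\sigma_i\ge1$, equation~\eqref{eq:slope} gives~\eqref{eq:gron}.

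Suppose $\Phi$ is positive at a point to the right of a zero. Just after the last zero preceding that point, $\Phi>0$ and $e^{-C\xi}\Phi$ is nonincreasing from zero, which is impossible. Suppose $\Phi$ is negative at a point to the left of a zero. Just before the first zero following that point, $\Phi<0$ and $e^{C\xi}\Phi$ is nonincreasing toward zero, which is also impossible. Hence $\Phi$ vanishes between any two zeros.

\paragraph{Part 3.}
If the interval of zeros had a nondegenerate intersection with $(0,\infty)$, then $\Phi'=0$ and $\omega$ would be balanced throughout its interior. The strict test and~\eqref{eq:slope} exclude this. The zeros therefore consist of one positive point or lie in $(-\infty,0]$. In the second case $u=0$ at all of them.

\paragraph{Part 1.}
Let the catalog have $n$ types. A nondegenerate interval of zeros contains an open subinterval of $(0,\infty)$ or of $(-1,0)$.

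In the first case it contains a rational $u$ at which the vector $(Q_i)$ is nonzero, since each $Q_i$ has at most one zero. Then $\alpha_i=\omega_i/D_i(u,y)$ for some $y\in\R$ and some $\omega$ with $\sum_i\omega_i=1$ and $\sum_i\omega_iQ_i=0$. For each $u$ these populations lie in a locally Lipschitz image of a set of dimension at most $n-1$, which is null in $\R^n$.

In the second case $y(\xi)$ is strictly increasing and takes a rational value. At $u=0$ and that value of $y$, the population satisfies $\sum_i\alpha_iw_i(G_i-s)=0$. This defines a hyperplane unless all types are neutral at zero. A countable union of these null sets contains every population with several equilibria.

\paragraph{Part 2.}
Suppose the search test fails at $(u,y)$. By Lemma~\ref{lem:cone}, choose a balanced $\omega$ with at most three positive entries, $\sum_i\omega_i=1$, and $K(\omega,\omega)<0$. The $Q_i$ do not depend on $y$, and $K$ is left-continuous in $y$. Lowering $y$ slightly, we may assume that no type is at its advertising threshold. Set $\alpha_i=\omega_i/D_i(u,y)$. For this population $y(u)=y$, $\Phi(u)=0$, and $\Phi'(u)>0$.

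Suppose instead that $\chi_H>\chi_L$ at some $y$, with $H$ good and $L$ bad at $u=0$. Again we may avoid thresholds. Choose $\nu_H,\nu_L>0$ with
\[
 \nu_H(G_H-s)=\nu_L(s-G_L),\qquad \nu_H\frac{1+S_H}2+\nu_L\frac{1+S_L}2=1,
\]
and set $\alpha_i=\nu_i/(e^yw_i)$. Then $y(-1/2)=y$ and $\Phi(-1/2)=0$. By~\eqref{eq:bslope},
\[
 \Phi'(-1/2)=y'\nu_H(G_H-s)(\chi_H-\chi_L)>0.
\]

In both cases there are $\xi_1<\xi_2$ with $\Phi(\xi_1)<0<\Phi(\xi_2)$. These inequalities persist for nearby populations. Since $\Phi$ is positive for low $\xi$ and negative for high $\xi$, it has at least three zeros.\qed

\subsection{Proof of Corollary~\ref{cor:LYZ}}

No type is bad at $u=0$, so the boundary test is vacuous. Nonzero balanced vectors exist only between the extreme zeros of the $Q_i$. Given one, take probabilities $\rho_i$ proportional to $\omega_i/S_i$. Then $\E_\rho G_i=s$, and $\Sigma(\omega)$ is a positive multiple of
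\[
 -\E_\rho[S_i(1-t_i)]+\Cov_\rho(G_i,J_i).
\]
The number $\lambda$ lies between $\min_i\{h_i-t_i(h_i+b_i)\}$ and $\max_ih_i$. The terms $\chi_i(\lambda-h_i)$ therefore lie in an interval of length $\bar\chi(\max_ih_i-\min\{\lambda,\min_ih_i\})$, and the braces in~\eqref{eq:LYZ} bound the range of $J_i$. As in LYZ, a covariance is at most one quarter of the product of the ranges. Thus $\Sigma(\omega)<0$, and Lemma~\ref{lem:cone} gives the strict test.\qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

\paragraph{The catalog.}
Let $\varepsilon$ have hazard $e^{-x^2}$ for $x<0$ and hazard one for $x\ge0$. Types $H$, $M$, and $L$ have zero cost and matches $\varepsilon/\eta_i$, with $\eta_H=\eta_L=1$ and $\eta_M=26$. Their baseline scores $w_i^0$ are constants, and $g(z)=(1+z/\kappa)^{1/2}$. A seller advertises exactly when $r_i>2\kappa$, and then $\chi_i=1$.

Put $u_L=1$, $u_H=1+2\log2$, and $u_M=3$. Take $s$ small enough that $s\eta_ie^{\eta_iu_i}\le\Pr(\varepsilon\ge0)$ for all $i$. Choose $v_i$ so that the cutoff $1/\eta_i-v_i$ is nonnegative and has gain $se^{\eta_iu_i}$. Then, for all $u\ge0$,
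\[
 p_i=\frac1{\eta_i},\qquad h_i=\ell_i=\eta_i,\qquad t_i=0,\qquad
 Q_i=\frac{1-e^{\eta_i(u-u_i)}}{\eta_i}.
\]
All types support search. At $u^*=1+\log2$ we have $Q_H=1/2$, $Q_L=-1$, and $0<Q_M<1/26$. Set $w_M^0=w_L^0=1$, and take $w_H^0$ so large that $r_H>\max\{r_M,r_L\}$ at $u^*$. Finally, set
\[
 \kappa=\max_{u\in[1,3]}\ \max_{j\in\{H,M,L\}}\frac{w_H^0S_H}{w_j^0S_j}\ge1.
\]
A fourth type $N$ is a copy of $H$ with baseline score $w_N^0=\epsilon\le w_H^0$.

\paragraph{Small markets have one equilibrium.}
For balanced $\omega$ summing to one, \eqref{eq:bal} becomes
\begin{equation}\label{eq:ex}
 \Sigma(\omega)=-1+\sum_i\omega_i\chi_i(\lambda-\eta_i)Q_i,\qquad 1\le\lambda\le26.
\end{equation}
Balance requires $u\in[1,3]$, so $Q_M\ge0\ge Q_L$. The terms for $M$ and $L$ are therefore nonpositive. The terms for $H$ and $N$ vanish if $M$ is absent, because then $\lambda=1$. They are nonpositive if $L$ is absent, because balance then requires $Q_H=Q_N\le0$. By Theorem~\ref{thm:test}, part 3, a population has a unique equilibrium unless it contains $M$, $L$, and at least one of $H$ and $N$. In particular, every two-type population has a unique equilibrium.

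Now take a unit-mass population of $M$, $L$, and one type $i\in\{H,N\}$. Average sales per seller equal one, so for $u\in[1,3]$,
\[
 1\ge\min_je^{y(u)}w_j^0S_j\ge e^{y(u)}w_i^0S_i/\kappa=r_i/\kappa.
\]
Type $i$ does not advertise and its term in~\eqref{eq:ex} vanishes. Hence every unit-mass population with at most three types has a unique equilibrium.

\paragraph{Three types can have several equilibria.}
At $u^*$, choose $y$ so that $r_H>2\kappa>\max\{r_M,r_L\}$. The vector
\[
 \omega_H=\frac14,\qquad \omega_M=\frac5{8(1+Q_M)}>\frac12,\qquad \omega_L=\frac34-\omega_M
\]
is positive and balanced. It has $\lambda-1=25\omega_M/(5/4)>10$, so $\Sigma(\omega)=-1+(\lambda-1)/8>0$. As in the proof of Theorem~\ref{thm:test}, the population $\alpha_i=\omega_i/D_i$ has $\Phi(u_1)<0<\Phi(u_2)$ for some $u_1<u^*<u_2$. It has at least three equilibria, so the number three is optimal.

\paragraph{Four types with unit mass.}
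In the population just constructed, every $D_j\ge r_H/\kappa>2$ at $u^*$. Its total mass is therefore below $1/2$. Add enough sellers of type $N$ to bring the total to one. As $\epsilon\to0$, their contributions vanish locally uniformly in $y$, so $\Phi(u_1)$ and $\Phi(u_2)$ converge to their former values. For small $\epsilon$ this unit-mass population has at least three equilibria. The number four is optimal.\qed

\section{Proofs for the applications}\label{app:apps}

\subsection{Proof of Proposition~\ref{prop:gap}}

The function $\Lambda$ is continuous away from $x_s$. It tends to $-\infty$ as $x\uparrow x_s$ and to $+\infty$ as $x\downarrow x_s$. Hence $\Delta^*>0$. The admissible pairs in~\eqref{eq:gap} form an open set, so the infimum is not attained.

\paragraph{Part 1.}
The boundary test is vacuous. Fix a state with $u>0$ and a balanced $\omega$ summing to one. Let $\mathcal O$ be the set of types that do not advertise. By~\eqref{eq:bal} and balance,
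\begin{equation}\label{eq:bench}
 \Sigma(\omega)=\sum_{Q_i\ne0}\omega_iQ_i\Lambda(x_i)-\sum_{Q_i=0}\omega_i(1-t_i)
 -\chi\sum_{i\in\mathcal O}\omega_i(\lambda-h_i)Q_i.
\end{equation}
Since $T(x_L)-T(x_H)=v_H-v_L\le\Delta^*$, every good type has a weakly smaller $\Lambda$ than every bad type. Subtract from $\Lambda$ a constant lying between the two groups. This leaves the first sum unchanged and makes each of its terms nonpositive.

It remains to show that the last sum is nonnegative when $\mathcal O$ has positive weight. The return $r_i$ is the maximum over $p$ of $e^y(p-c)e^{kv_i-\beta p}S(u+p-v_i)$, so it strictly increases with quality. Thus $\mathcal O$ consists of the types with the highest cutoffs, which have the highest hazards and the lowest $Q_i$. Let $\bar h$ and $\bar Q$ be their $\omega$-weighted averages. Balance gives $\bar Q\le0$. Since $\ell_i\le h_i$, $\sigma_i=1$ on $\mathcal O$, and advertisers have hazards at most $\bar h$, we also have $\lambda\le\bar h$. Hazards and $Q_i$ are oppositely ordered, so their covariance on $\mathcal O$ is nonpositive. Therefore
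\[
 \E_\omega[(\lambda-h_i)Q_i\mid\mathcal O]=(\lambda-\bar h)\bar Q-\Cov_\omega(h_i,Q_i\mid\mathcal O)\ge0.
\]
Hence $\Sigma(\omega)\le0$, and Theorem~\ref{thm:test}, part 1, applies.

Now let $h$ be analytic, and suppose some population has a nondegenerate interval of equilibria. This interval lies in $(0,\infty)$. Near an interior point at which the number of advertising types is largest, the set of advertisers is constant. There each advertiser has multiplier $(\gamma r_i/\kappa)^\chi$ and every other type has multiplier one. Use these same formulas for all $u>0$ to define a scale and a function $\tilde\Phi$. The cutoffs are analytic in $u$ because $T'\ge1$. The analytic implicit-function theorem then makes $\tilde\Phi$ analytic on $(0,\infty)$. It vanishes on an interval but is negative for large $u$, a contradiction.

\paragraph{Part 2.}
Take an admissible pair in~\eqref{eq:gap} with $T(x_L)-T(x_H)<\Delta$. Let $v_L$ support search and put $v_H=v_L+T(x_L)-T(x_H)$. These are the two cutoffs at $u=T(x_L)+v_L-c$, which is positive because $x_L>x_s$. If $\gamma>0$, take $y$ so large that both types advertise. For $\mu=e_H/Q_H+e_L/|Q_L|$, equation~\eqref{eq:bal} gives $\Sigma(\mu)=\Lambda(x_H)-\Lambda(x_L)>0$. The search test fails, so some population of these two types has at least three equilibria. If its total mass is $A$, replacing $\kappa$ by $A\kappa$ gives an equivalent unit-mass market.\qed

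\subsection{Proof of Proposition~\ref{prop:noad}}

All $\chi_i$ vanish, so the boundary test holds. The bracket in~\eqref{eq:bal} is
\begin{equation}\label{eq:single}
 -(1-t_i)+b_it_iQ_i=\frac{b_ih_i'Q_i-(h_i+b_i)^2-b_i'}{(h_i+b_i)^2+b_i'+h_i'}.
\end{equation}
Under the hypothesis of part 1 it is nonpositive, and it is negative whenever $Q_i\le0$. Every nonzero balanced vector puts weight on such a type. The search test holds strictly and Theorem~\ref{thm:test}, part 3, applies. If $h_i'(G_i-s)\le4f_i$, then $b_ih_i'Q_i\le4b_ih_i\le(h_i+b_i)^2$, and $b_i'\ge0$ by log-concavity.

In the benchmark, \eqref{eq:single} equals $Q\Lambda$. Thus $\Lambda>0$ on $(x_s,\infty)$, and the inequality in part 2 holds exactly when $\Lambda\le0$ on $(-\infty,x_s)$. In that case $\Delta^*=\infty$. For the converse, $t\le h'/(\beta+h)^2$, whose integral over $[x_s,\infty)$ is at most $1/[\beta+h(x_s)]$. Hence
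\begin{equation}\label{eq:tail}
 \liminf_{x\to\infty}t(x)=0,\qquad\text{while}\qquad\lim_{x\to\infty}Q(x)=-\infty.
\end{equation}
If $\Lambda(x_H)>0$ for some $x_H<x_s$, there is therefore an $x_L>x_s$ with $\Lambda(x_L)<\Lambda(x_H)$, and $\Delta^*<\infty$. Finally, if $h'Q>4h$ at some $x$, the inequality fails there for $\beta=h(x)$.\qed

\subsection{Proof of Corollary~\ref{cor:logit}}

For logistic matches, $h=F$ ranges over $(0,1)$, $S=1-h$, $h'=h(1-h)$, and $G=-\log h$. The hazard is analytic. By Propositions~\ref{prop:gap} and~\ref{prop:noad}, uniqueness holds for all qualities and populations exactly when
\[
 \beta h(-\log h-s)\le(\beta+h)^2\qquad\text{for all }h\in(0,1).
\]
This is true for $\beta=0$. It is automatic for $h\ge1$, so for $\beta>0$ we may put $h=\beta\tau$ and let $\tau$ range over $(0,\infty)$. The condition becomes
\[
 -\log\beta-s\le\min_{\tau>0}\Bigl\{2+\tau+\frac1\tau+\log\tau\Bigr\}.
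\]
The minimizer solves $\tau^2+\tau=1$, so $\tau=1/\varphi$. The minimum is $2+\sqrt5-\log\varphi=\varphi^3-\log\varphi$, which gives the threshold.\qed

\subsection{Proof of Proposition~\ref{prop:ads}}

As $x\to-\infty$, we have $Q(x)\to\infty$. Also $h(x)\to0$, because $h$ is monotone and $\int_{-\infty}^xh=-\log S(x)$ is finite. Hence $\liminf_{x\to-\infty}\Lambda(x)\ge0$. By~\eqref{eq:tail}, $\liminf_{x\to\infty}\Lambda(x)\le-\chi h(x_s)<0$. The set in~\eqref{eq:gap} is nonempty, which proves part 1.

For part 2, the good type has the higher quality, so $r_H>r_L$ at $u=0$. Choose $y$ with $r_L<\kappa/\gamma<r_H$. Only $H$ advertises, so $\chi_H>0=\chi_L$ and the boundary test fails. Apply Theorem~\ref{thm:test}, part 2, and rescale $\kappa$ to obtain unit mass.\qed

\end{document}
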